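\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Helical ferronematic order in two-component dipolar Fermi gases \\
-- upper and lower bounds on the Hartree-Fock ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the antiferrosmectic-C state proposed for two-component Fermi gases with magnetic dipole moments is not their Hartree-Fock ground state. At all couplings its variational energy lies above that of the non-magnetized gas or of a helical ferronematic, a fully polarized fluid in which the magnetization and the long axis of the Fermi surface turn slowly together. We also prove that, for strong short range repulsion, no periodic Hartree-Fock state of bounded density improves on the helix at first order in the dipolar coupling. Among layered states this holds down to the Stoner saturation threshold.
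\end{abstract}
\maketitle

In Fermi gases of strongly magnetic atoms a long-range force couples spin to orbital motion, so that magnetic and liquid crystalline order appear together. In a polarized gas, dipolar exchange stretches the Fermi surface along the moments \cite{Miyakawa}. For two components, Fregoso and Fradkin found a spontaneously magnetized ferronematic phase \cite{FF} and a spin texture in momentum space \cite{FF2}; Bienias et al.\ treated the trapped gas \cite{Bienias}. Fermi liquid analyses have located the instabilities of the non-magnetized gas \cite{Sogo,LiWu}, and Sogo et al.\ noted that the direct dipolar interaction favors transverse spin waves \cite{Sogo}. Maeda, Hatsuda, and Baym (MHB) then proposed that over a wide range of couplings the ground state is an antiferrosmectic-C (AFSC), a stack of oppositely magnetized layers modeled on meson-condensed nuclear matter \cite{MHB}. The resulting phase diagram rests on a comparison of a few trial states. To our knowledge the AFSC state has not been superseded, and no lower bound has been available to tell how close any of these states comes to the Hartree-Fock minimum.

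In this paper, we bound that minimum from both sides. We construct a {\it helical ferronematic} state, and show that it removes the AFSC phase from the phase diagram for all dipolar and contact couplings, Eqs.~(\ref{res1}) and (\ref{res2}). We then prove a lower bound, Eq.~(\ref{lower}), which allows arbitrary three-dimensional density modulations and non-collinear spin textures, and which the helix attains up to second order in the dipolar coupling.

The direct dipolar energy has no length scale. It rewards every divergence-free magnetization equally, whatever its wavelength. The AFSC state collects this reward by forming microscopic layers, at a cost in kinetic and contact energy; a slow helix collects it at no cost. The underlying idea is the flux closure of classical ferromagnets \cite{Landau}, and spirals are familiar from the electron gas \cite{Overhauser} and from dipolar Bose condensates \cite{BEC}. What is new here is the comparison with the AFSC state and the proof of optimality, both of which include the full exchange energy.

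We consider the model of Refs.~\cite{FF,MHB}: fermions of mass $m$ and moment $\mu\vec\sigma$, with $\hbar=1$, interacting at separation $\vec u$ through
\begin{equation}
V=\mu^2\sigma_1^iD_{ij}(\vec u)\sigma_2^j+g\,\delta(\vec u),\qquad g\ge0 .
\end{equation}
Here $D_{ij}=(\delta_{ij}-3\hat u_i\hat u_j)/u^3$ has the Fourier transform $\hat D_{ij}=4\pi(\hat q_i\hat q_j-\delta_{ij}/3)$. The couplings are $\lambda_d=n\mu^2/\epsilon_F$ and $\lambda_s=ng/\epsilon_F$, with $n$ the mean density and $\epsilon_F$ the Fermi energy of the free non-magnetized gas.

A Hartree-Fock state is specified by a one-body density matrix $0\le\gamma\le1$, with two-body averages given by Wick's theorem. We take $\gamma$ periodic on some lattice, of any shape and size, and impose no other symmetry. We write $\av{\cdots}$ for the spatial average, $\tau$ for the trace per unit volume, and $n_A(\vec r)=\tr A(\vec r,\vec r)$ for the density of an operator $A$. The $2\times2$ matrix $\rho(\vec r)=\gamma(\vec r,\vec r)$ has eigenvalues $\rho_+\ge\rho_-$ and spin density $\vec S=\tr\vec\sigma\rho$. The energy density is
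\begin{eqnarray}
{\cal E}&=&\frac{\tau(p^2\gamma)}{2m}+g\av{\rho_+\rho_-}+2\pi\mu^2\av{S_L^2}\nonumber\\
&&-\frac{2\pi}{3}\mu^2\av{S^2}-\frac{\mu^2}{2}X(\gamma,\gamma),
\label{HF}
\end{eqnarray}
where the exchange term is the symmetric bilinear form
\begin{eqnarray}
X(A,B)&=&\int\! d^3u\,D_{ij}(\vec u)\nonumber\\
&&\times\av{\tr\sigma_iA(\vec r,\vec r-\vec u)\sigma_jB(\vec r-\vec u,\vec r)} .\quad
\label{X}
\end{eqnarray}
The longitudinal part of the magnetization enters through $\av{S_L^2}=\sum_{G\ne0}|\hat G\cdot\vec S_G|^2+\vec S_0\cdot N\vec S_0\ge0$, where $\vec G$ runs over the reciprocal lattice and $N$ is the demagnetizing tensor of the sample. We quote energies as $E={\cal E}/(\frac35n\epsilon_F)$; the non-magnetized gas has $E_{\rm FG}=1+\frac5{12}\lambda_s$.

Since $D$ is symmetric and traceless, the spin trace in $X(\gamma,\gamma)$ reduces to $D_{ij}\gamma_i\gamma_j^*$, with $\gamma_i=\tr\sigma_i\gamma$. Suppose that only $\gamma_x$ is non-zero, and that it equals $S_x$ at the midpoint times the Fourier transform in $\vec u$ of a normalized momentum distribution. Then the last two terms of Eq.~(\ref{HF}) add up to
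\begin{equation}
-2\pi\mu^2\av{S^2}\,\overline{\hat q_x^2},
\label{dip}
\end{equation}
where the bar averages over the difference $\vec q$ of two momenta drawn independently from that distribution.

To construct the helical state, let $\Pi_\theta$ project on a spheroidal Fermi sea of spinless density $n$, with axis ratio $\sqrt\beta\ge1$ and long axis along $(\cos\theta,\sin\theta,0)$. Let $\eta$ be a smooth real window function of width $\ell$ with $\int\eta^2dz=1$, and put
\begin{equation}
\gamma=\chi(z)\Big[\int\! d\zeta\;\eta(z-\zeta)\,\Pi_{Q\zeta}\,\eta(z-\zeta)\Big]\chi(z)^\dagger ,
\label{helix}
\end{equation}
with the spinor $\chi=(e^{-iQz/2},e^{iQz/2})/\sqrt2$. The bracket lies between $0$ and $1$, and hence so does $\gamma$. The density is exactly $n$, and $\vec S=n(\cos Qz,\sin Qz,0)$, so that $\rho_-=S_L=0$. The kinetic energy per particle exceeds that of $\Pi_0$ by $(Q^2/4+\int\eta'^2dz)/2m$.

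By screw symmetry the exchange energy may be evaluated with the midpoint at $z=0$. There $\vec\gamma$ is $(1,0,-i\sin\frac12Qu_z)$ times the kernel of the bracket, and tends to $\hat x\,\Pi_0(\vec u)$ as $\ell\to\infty$ and $Q\ell\to0$. It is uniformly Lipschitz at $\vec u=0$ and uniformly $O(u^{-2})$ at large $u$, so the integral (\ref{X}) converges to its value for $\Pi_0$. For a spheroid, $\vec q$ is an isotropic vector stretched by $\sqrt\beta$ along $x$. Equation (\ref{dip}) therefore gives the long-pitch energy
\begin{equation}
E_{\rm H}(\lambda_d)=\min_{\beta\ge1}\Big\{2^{2/3}\kappa(\beta)-\frac{10\pi}{3}\lambda_d\,a(\beta)\Big\},
\label{EH}
\end{equation}
where $\kappa(\beta)=(\beta+2)/(3\beta^{1/3})$ and
\begin{eqnarray}
a(\beta)&=&\int_0^1\frac{\beta t^2\,dt}{1+(\beta-1)t^2}\nonumber\\
&=&\frac{\beta}{\beta-1}\Big(1-\frac{\arctan\sqrt{\beta-1}}{\sqrt{\beta-1}}\Big).
\end{eqnarray}
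With $\beta=e^{2t}$ one has $\kappa=1+\frac49t^2+\cdots$ and $a=\frac13+\frac4{15}t+\cdots$, whence
\begin{equation}
E_{\rm H}=2^{2/3}-\frac{10\pi}{9}\lambda_d-\frac{4\pi^2}{9\cdot2^{2/3}}\lambda_d^2+O(\lambda_d^3).
\label{series}
\end{equation}

The AFSC state consists of Gaussian layers $e^{-(z-jd)^2/2b^2}$, polarized alternately along $\pm\hat x$, each with a Fermi disk of radius $q_F=\sqrt{4\pi nd}$. Its parameters are $\Gamma=(d/b)^2$ and $\alpha=1/(8\pi ndb^2)$. Like MHB, we take $\Gamma\ge2$ and neglect the overlap $e^{-\Gamma}$ of layers of equal spin. With $s=\sqrt{\Gamma/2\pi}$ and $\xi=4\alpha$, the kinetic energy of MHB is $c_0s^{2/3}\kappa(\xi)$, where $c_0=5/(9\pi)^{1/3}=1.6412\ldots$. The mean square magnetization is
\begin{equation}
w=\frac{\av{S^2}}{n^2}=2\sum_{j\ge1}e^{-(2j-1)^2\pi/4s^2}\le s .
\label{w}
\end{equation}
The inequality follows from Poisson summation, which gives $w=s\sum_{j\in\mathbb Z}(-1)^je^{-\pi s^2j^2}$. Equation (\ref{dip}) applies, with $\vec q_\perp$ the difference of two points of the disk and $q_z$ a Gaussian of variance $b^{-2}$. Writing $a_{\rm s}(\xi)$ for the average of $\hat q_x^2$, we have
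\begin{eqnarray}
E_{\rm AFSC}&=&c_0s^{2/3}\kappa(\xi)-\frac{10\pi}{3}\lambda_d\,w\,a_{\rm s}(\xi)\nonumber\\
&&+\frac5{12}\lambda_s\Big(\frac{\av{n_\gamma^2}}{n^2}-w\Big).
\label{EA}
\end{eqnarray}
The last bracket is at least $\max(0,1-w)$.

In terms of the exchange function $F(\alpha)$ of MHB, $a_{\rm s}=\frac12-F$ \cite{noteF}. Their Eq.~(8) has $\frac13-F$ in this place, so that
\begin{equation}
E_{\rm MHB}=E_{\rm AFSC}+\frac{5\pi}{9}\lambda_dw .
\end{equation}
The correction makes the AFSC state a stronger competitor, and we work with the corrected energy. We find, for all $\alpha>0$ and all $\lambda_d,\lambda_s\ge0$,
\begin{align}
E_{\rm AFSC}&>\min(E_{\rm FG},E_{\rm H}), & 2\le\Gamma&\le2\pi,\label{res1}\\
E_{\rm AFSC}&>s^{2/3}E_{\rm H}(s^{1/3}\lambda_d), & \Gamma&\ge2\pi.\label{res2}
\end{align}
The right side of Eq.~(\ref{res2}) is the energy of thick helical slabs of density $sn$ filling a fraction $1/s$ of space. Their density is below the peak density, at least $\sqrt2\,sn$, of the AFSC layers, so the gain does not come from compressing the gas further. For the energy as given by MHB the uniform states suffice: $E_{\rm MHB}>\min(E_{\rm FG},E_{\rm H})$ for $2\le\Gamma\le18$, which contains the regime $\Gamma\lesssim10$ of their one-mode approximation.

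\begin{table}[t]
\caption{Values of $\beta$ that satisfy Eq.~(\ref{dom}). The second column uses that $\kappa$ decreases on $(0,1]$ to its minimum $\kappa(1)=1$; the third uses Eq.~(\ref{as}). In each row $\kappa(\beta)<1.033\,\kappa(\xi)$, and $1.033\times2^{2/3}<1.64$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\xi$&$\kappa(\xi)\ge$&$a_{\rm s}\le$&$\beta$&$\kappa(\beta)\le$&$a(\beta)\ge$\\ \hline
$\ge0.70$&1&0.4041&1.69&1.0327&0.4054\\
0.55--0.70&1.0136&0.4177&1.86&1.0463&0.4189\\
0.37--0.55&1.0374&0.4372&2.14&1.0709&0.4387\\
0.20--0.37&1.1004&0.4607&2.80&1.1352&0.4769\\
$\le0.20$&1.2539&0.5&4&1.2600&0.527\\
\end{tabular}
\end{ruledtabular}
\end{table}

To derive these inequalities we first bound $a_{\rm s}$. By in-plane isotropy, $2a_{\rm s}$ is the average of $q_\perp^2/(q_\perp^2+q_z^2)$. This is concave in $q_\perp^2$, whose mean is $q_F^2$. Jensen's inequality gives $2a_{\rm s}\le vM(v)$, where $v=q_Fb=\sqrt{2/\xi}$ and $M(v)=e^{v^2/2}\int_v^\infty e^{-t^2/2}dt$. Sampford's bound \cite{Sampford}, $M(v)<4/(3v+\sqrt{v^2+8})$ for $v>0$, then yields
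\begin{equation}
a_{\rm s}(\xi)<\frac{2}{3+\sqrt{1+4\xi}} .
\label{as}
\end{equation}
It follows, as Table~\ref{tab} verifies, that for every $\xi$ there is a $\beta$ with
\begin{equation}
2^{2/3}\kappa(\beta)<1.64\,\kappa(\xi),\qquad a(\beta)>a_{\rm s}(\xi).
\label{dom}
\end{equation}
Together with $w\le s$, this proves Eq.~(\ref{res2}) term by term.

For $2\le\Gamma\le2\pi$ we need in addition
\begin{equation}
c_0s^{2/3}>1+0.64\,w .
\label{chord}
\end{equation}
At $\Gamma=2$ the two sides are $1.120\ldots$ and $1.108\ldots$. For $s\le1$, the $j=1$ term of Eq.~(\ref{w}) contributes at most $\pi(16/3\pi e)^{4/3}<1.6771$ to $s^{1/3}dw/ds$. The remaining terms increase with $s$, and sum to less than $0.0242$ at $s=1$. Since $0.64\times1.702<2c_0/3$, the difference of the two sides increases with $s$, which proves Eq.~(\ref{chord}). As $w\le1$ and $\kappa\ge1$, Eq.~(\ref{EA}) now gives
\begin{eqnarray}
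E_{\rm AFSC}&\ge&(1-w)E_{\rm FG}+w\Big[1.64\,\kappa(\xi)-\frac{10\pi}{3}\lambda_da_{\rm s}\Big]\nonumber\\
&>&(1-w)E_{\rm FG}+wE_{\rm H},
\label{mix}
\end{eqnarray}
and Eq.~(\ref{res1}) follows.

Finally, $a_{\rm s}-\frac16\le\frac13$ implies $E_{\rm MHB}\ge1.64s^{2/3}-\frac{10\pi}{9}\lambda_ds$. This is concave in $s$. It exceeds $E_{\rm H}$ at $s=1$ (take $\beta=1$) and at $s=1.7$ (take $\beta=6$, for which $2^{2/3}\kappa<2.330$ and $a>0.582$). It therefore exceeds $E_{\rm H}$ for $2\pi\le\Gamma\le18$.

The phase diagram of MHB changes as follows.

\noindent{\it From ferronematic to helix}:
The ferronematic energy of Ref.~\cite{FF} has no direct term, which corresponds to a spherical sample, $N=\frac13$. At full polarization it equals $E_{\rm H}+\frac{10\pi}{9}\lambda_d$. The helix is thus lower for every $\lambda_d>0$. It achieves in any shape of sample what a uniform magnetization achieves only in a needle.

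\noindent{\it From AFSC to helix}:
The AFSC region disappears, and by a wide margin. At $\lambda_s=2.5$ and $\lambda_d=0.15$, for example, the choice $\beta=1.86$ gives $E_{\rm H}<1.01$. The preceding estimates, with $a_{\rm s}-\frac16$ taken from Table~\ref{tab}, give $E_{\rm MHB}>1.26$ for all $\alpha$ and $2\le\Gamma\le18$.

\noindent{\it From Fermi gas to helix}:
Already with $\beta=1$, the helix lies below the non-magnetized gas whenever $\frac5{12}\lambda_s+\frac{10\pi}{9}\lambda_d>2^{2/3}-1$.

\noindent{\it Instability}:
Since $\lambda_d\propto n^{1/3}$, the compressibility of the helix has the sign of $10E_{\rm H}+8\lambda_dE_{\rm H}'+\lambda_d^2E_{\rm H}''$. Equation (\ref{EH}) is concave with slope at most $-10\pi/9$, so this is negative for $\lambda_d>2^{2/3}/2\pi\simeq0.25$. The expansion (\ref{series}) places the onset near $0.20$, about half the value quoted by MHB for the AFSC state. Moreover, the right side of Eq.~(\ref{res2}) tends to $-\infty$ with $s$ for any $\lambda_d>0$. The energy (\ref{HF}) is thus unbounded below, and a ground state can be discussed only under a ceiling on the local density.

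We now ask whether some other structure could beat the helix. Call a state {\it layered} if it is invariant under all translations in a plane. Layered states include the uniform phases, smectics with any profile or population imbalance, and all spirals. We shall prove that there is a number $\lambda_*$ such that
\begin{equation}
E\ge2^{2/3}-\frac{10\pi}{9}\lambda_d-C\Lambda^2\lambda_d^2
\label{lower}
\end{equation}
for all $\lambda_d\ge0$ and every state with $n_\gamma(\vec r)\le\Lambda n$, provided that either $\lambda_s\ge\lambda_*$, or the state is layered and $\lambda_s>2^{2/3}$. The constant $C$ depends only on $\lambda_s$. The helix obeys the ceiling for every $\Lambda\ge1$, so by Eq.~(\ref{series}) the first two terms are the exact Hartree-Fock ground state energy, and the remainder is precisely of order $\lambda_d^2$. The threshold $2^{2/3}$ cannot be lowered, since below it the gas is not saturated even at $\lambda_d=0$.

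The proof starts from the Berezin-Li-Yau argument \cite{BLY}, applied to a position-dependent spin projector. Related arguments give Hartree-Fock ferromagnetism in the Hubbard model at infinite repulsion \cite{BLS} and for collinear spins \cite{BLT}. Our density estimates borrow from Refs.~\cite{Rumin,FLLS}.

We set $2m=1$ and $(6\pi^2n)^{1/3}=1$, so that $\lambda_s=2^{2/3}gn$, and write $\int_k=\int d^3k/(2\pi)^3$. A periodic operator $A$ has $2\times2$ matrix elements $A_G(\vec k)$ from $\vec k$ to $\vec k+\vec G$. With $|\cdot|$ the Hilbert-Schmidt norm of a matrix, $\|A\|^2\equiv\tau(A^\dagger A)=\sum_G\int_k|A_G|^2$. The positive constants $c$ and $C$ may change from line to line, but do not depend on the state, its lattice, $\Lambda$, or $\lambda_d$.

\noindent{\it Kinetic energy and twist}:
Let $P(\vec r)$ project on the local majority spinor, let $P'=1-P$, and define $\omega=P\gamma P$. Then $0\le\omega\le P$, $n_\omega=\rho_+$, and $n_-\equiv\tau(P'\gamma)=\av{\rho_-}$. Split $h=\min(p^2-1,1)$ into its positive and negative parts, $h=h_+-h_-$. Because $\tr P=1$ at every point, $\tau(h_-P)=\frac25n$ for any texture. Hence
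\begin{eqnarray}
\tau(h\omega)&=&-\tfrac25n+\Xi,\nonumber\\
\Xi&=&\tau(h_+\omega)+\tau\big(h_-(P-\omega)\big),
\end{eqnarray}
where both terms of $\Xi$ are non-negative. They measure the energies of particles and of holes.

The excess $\Xi$ also controls the twist of the texture,
\begin{equation}
\Theta\equiv\sum_G\min(G^2,1)\,|P_G|^2\le C\,\Xi .
\label{twist}
\end{equation}
To see this, note that $\omega^2\le\omega$ and $(P-\omega)^2\le P-\omega$, so that
\begin{equation}
\sum_G\int_k\Big[h_+(\vec k+\vec G)|\omega_G|^2+h_-(\vec k)|(P-\omega)_G|^2\Big]\le\Xi .
\label{HS}
\end{equation}
The sum $\omega_G+(P-\omega)_G=P_G$ is independent of $\vec k$, and the integrand is at least $\frac12|P_G|^2\min\{h_+(\vec k+\vec G),h_-(\vec k)\}$. Put $t=\min(G,1)$. The region $1-t/3<k<1-t/4$, $\hat k\cdot\hat G>2/3$ has volume at least $ct$, and in it $|\vec k+\vec G|\ge1+t/3$. Both weights there exceed $ct$, which proves Eq.~(\ref{twist}).

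To pass from $\omega$ to $\gamma$, we use $\tau(hP'\gamma P')\ge-n_-$ and
\begin{equation}
|\tau(hP\gamma P')|\le\|P'hP\|\,\|\gamma P'\|\le C\sqrt{\Theta\,n_-}.
\end{equation}
Here $\|\gamma P'\|^2\le n_-$, while $\|P'hP\|^2\le\|[h,P]\|^2\le C\Theta$ because $h-1$ is Lipschitz with compact support. Since $p^2\ge h+1$, the kinetic energy $T=\tau(p^2\gamma)$ obeys
\begin{equation}
T\ge\tfrac35n+\tfrac12\Xi-C_1n_- ,
\label{kin}
\end{equation}
with $C_1$ an absolute constant.

\noindent{\it Contact repulsion}:
The repulsion suppresses $\rho_-$ only where $\rho_+$ is not small, so we must show that such regions fill most of space. Let $\Pi_<$, $\Pi_{\rm sh}$, and $\Pi_>$ project on $p<0.99$, on $0.99\le p\le1.01$, and on $p>1.01$. The triangle inequality for the orbitals of $\omega$ gives, at each point,
\begin{equation}
\sqrt{\rho_+}\ge\sqrt{n_{\Pi_<\omega\Pi_<}}-\sqrt{n_{\Pi_{\rm sh}\omega\Pi_{\rm sh}}}-\sqrt{n_{\Pi_>\omega\Pi_>}} .
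\end{equation}
For any momentum projector $B$, the density $n_{BPB}=\int_kB$ is constant. Thus $n_{\Pi_{\rm sh}\omega\Pi_{\rm sh}}\le n/16$ and $n_{\Pi_<\omega\Pi_<}\ge0.97n-n_{\Pi_<(P-\omega)\Pi_<}$.

The two non-negative densities $n_{\Pi_<(P-\omega)\Pi_<}$ and $n_{\Pi_>\omega\Pi_>}$ each have mean at most $100\,\Xi$. Wherever both are below $n/100$ we find $\rho_+>n/3$. By Markov's inequality, $\rho_+<n/3$ on a volume fraction of at most $C_2\Xi$. For $0<t\le\frac13$, treating separately the points with $\rho_+\ge tn$ and those with $\rho_-\le\rho_+<tn$, we obtain
\begin{equation}
n_-\le\frac{\av{\rho_+\rho_-}}{tn}+tnC_2\Xi .
\end{equation}
Fix $t$ so small that $(C_1+1)tnC_2\le\frac14$, and let $g_*=(C_1+1)/tn$. For $g\ge g_*$, Eq.~(\ref{kin}) then gives
\begin{equation}
T+g\av{\rho_+\rho_-}\ge\tfrac35n+c\Delta,\qquad\Delta\equiv\Xi+n_- ,
\label{stoner}
\end{equation}
with $c=\frac14$. This defines $\lambda_*=2^{2/3}g_*n$.

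\noindent{\it Layered states}:
Laptev and Weidl \cite{LW} proved that, for a matrix potential $U(z)\ge0$, the negative eigenvalues of $-\partial_z^2-U$ satisfy $\sum_j\varepsilon_j^2\le(8/15\pi)\int\tr U^{5/2}dz$. In a layered state the in-plane momentum is conserved, and integrating over it turns each eigenvalue into an energy of at least $-\varepsilon_j^2/8\pi$ per unit area. We apply this to $\gamma$ cut off smoothly after many periods, which produces only a boundary error, and find
\begin{equation}
T-\av{\tr U\rho}\ge-\frac{\av{\tr U^{5/2}}}{15\pi^2}.
\end{equation}
The choice $U=(\rho/n)^{2/3}$ gives $T\ge\frac35n\av{x^{5/3}+y^{5/3}}$, with $x=\rho_+/n$ and $y=\rho_-/n$. For all $x,y\ge0$ one has \cite{noteD}
\begin{equation}
\tfrac35(x^{5/3}+y^{5/3})+xy\ge x+y-\tfrac25 .
\label{elem}
\end{equation}
Since $\av{x+y}=1$, Eq.~(\ref{stoner}) holds at $g=1/n$ with $c=0$. Its left side is linear in $g$. Interpolating between $1/n$ and $g_*$, we conclude that for layered states it holds with some $c>0$ whenever $gn>1$, that is, $\lambda_s>2^{2/3}$.

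\noindent{\it Dipolar energy}:
It remains to show that
\begin{equation}
|X(\gamma,\gamma)|\le C\Lambda\sqrt\Delta,\qquad\av{|n_\gamma-n|}\le C\sqrt\Delta .
\label{goal}
\end{equation}
With $A_q=e^{i\vec q\cdot\vec r}Ae^{-i\vec q\cdot\vec r}$, Eq.~(\ref{X}) reads
\begin{equation}
X(A,B)=\int_q\hat D_{ij}(\vec q)\,\tau(\sigma_iA_q\sigma_jB).
\end{equation}
For $A,B\ge0$ the $3\times3$ matrix $\tau(\sigma_iA_q\sigma_jB)$ is positive. The integral of its trace is $\av{\tr\sigma_iA(\vec r,\vec r)\sigma_iB(\vec r,\vec r)}\le2\av{n_An_B}$, and $\hat D$ is bounded. Writing a Hermitian $A$ as $\frac12(A'+A)-\frac12(A'-A)$, we obtain
\begin{equation}
|X(A,B)|\le C\av{n_{A'}n_B}\quad{\rm if}\ \pm A\le A',\ B\ge0 .
\label{pos}
\end{equation}
This proves Eq.~(\ref{goal}) for $\Delta\ge1$, so we may assume $\Delta<1$.

We first remove the minority spins and the high momenta. For any $t>0$,
\begin{equation}
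\pm(\gamma-\omega)\le t\omega+(1+t^{-1})P'\gamma P' ,
\end{equation}
and with $t=\sqrt\Delta$ the right side has mean density at most $C\sqrt\Delta$. Let $\Pi_2$ project on $p<2$, and put $\tilde\omega=\Pi_2\omega\Pi_2$. The same estimate applies to $\omega-\tilde\omega$, because $\tau((1-\Pi_2)\omega)\le\Xi$. The densities of $\gamma$ and $\omega$ are at most $\Lambda n$, and that of $\tilde\omega$ is at most $8n$. We use Eq.~(\ref{pos}) with $X(\gamma,\gamma)-X(\omega,\omega)=X(\gamma-\omega,\gamma+\omega)$, and likewise for $\omega$ and $\tilde\omega$. The errors are of the size allowed in Eq.~(\ref{goal}), so it suffices to prove that equation for $\tilde\omega$.

In $X(\tilde\omega,\tilde\omega)$ only $q\le4$ contributes, so we may multiply $\hat D$ by a smooth radial cutoff equal to $1$ there. We call the resulting form $\tilde X$. Its kernel is bounded, decays as $u^{-3}$, and still has zero angular average. Let $\Pi$ project on $p<1$; its kernel $\Pi(u)$ is radial and $O(u^{-2})$. The local Fermi sphere $R=P\Pi$ has kernel $P(\vec r)\Pi(u)$. It follows that $n_R=n$ and, by angular integration, $\tilde X(R,R^\dagger)=0$. With $W=\tilde\omega-R$, expanding $\tilde X(R+W,R^\dagger+W^\dagger)$ gives
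\begin{eqnarray}
|X(\tilde\omega,\tilde\omega)|&\le&C\big(\|W\|^2+[W]\big),\nonumber\\
{}[W]&\equiv&\sup_{\vec u}\av{|W(\vec r,\vec r-\vec u)|} .
\end{eqnarray}
Also $\av{|n_{\tilde\omega}-n|}\le C[W]$. Writing $\bar\Pi=\Pi_2-\Pi$ and $Z=\bar\Pi\omega\Pi$, we have
\begin{equation}
W=\bar\Pi\omega\bar\Pi-\Pi(P-\omega)\Pi-(1-\Pi)P\Pi+Z+Z^\dagger .
\end{equation}
We show that $\|\cdot\|^2$ and $[\,\cdot\,]$ are at most $C\sqrt\Xi$ for each term.

The operators $\bar\Pi\omega\bar\Pi$ and $\Pi(P-\omega)\Pi$ lie between $0$ and $1$, so for them both quantities are bounded by $\tau$. The shell $|p-1|<t$ contributes at most $Ct$ to $\tau$, and the remaining momenta at most $\Xi/t$. The choice $t=\sqrt\Xi$ gives the claim.

The other terms have matrix elements only in the region $\Omega_G=\{k<1<|\vec k+\vec G|\}$, of volume at most $C\min(G,1)$. For any operator $A$, Parseval's identity gives
\begin{equation}
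[A]^2\le\sum_G\Big(\int_k|A_G(\vec k)|\Big)^2 .
\label{pars}
\end{equation}
For $A=(1-\Pi)P\Pi$ we have $A_G=P_G$ on $\Omega_G$, and so $[A]^2\le C\Theta$. Since $\sum_G|P_G|^2=1$, also $\|A\|^2\le C\sum_G\min(G,1)|P_G|^2\le C\sqrt\Theta$. Equation (\ref{twist}) then gives the claim.

For $Z$ we have $\|Z\|^2\le\tau(\bar\Pi\omega)\le C\sqrt\Xi$. To bound $[Z]$, let $\nu=|\vec k+\vec G|^2-k^2$ be the particle-hole energy. The integral of $1/\nu$ over $\Omega_G$ is the static Lindhard function, which is at most $1/8\pi^2$ in our normalization. The Schwarz inequality in Eq.~(\ref{pars}) then yields
\begin{equation}
[Z]^2\le C\sum_G\int_{\Omega_G}\big(h_+(\vec k+\vec G)+h_-(\vec k)\big)|\omega_G|^2 ,
\end{equation}
where we used $\nu\le3h_++h_-$ for $|\vec k+\vec G|<2$. The $h_+$ term is bounded by Eq.~(\ref{HS}). In the $h_-$ term we insert $|\omega_G|^2\le2|(P-\omega)_G|^2+2|P_G|^2$, and use Eq.~(\ref{HS}) again together with $h_-\le2\min(G,1)$ on $\Omega_G$. The total is at most $C(\Xi+\Theta)\le C\Xi$. The operator $Z^\dagger$ has the same norms, and Eq.~(\ref{goal}) is proved.

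\noindent{\it The lower bound}:
We have $\av{S^2}\le\av{n_\gamma^2}\le n^2+\Lambda n\av{|n_\gamma-n|}$. Inserting this and Eqs.~(\ref{stoner}) and (\ref{goal}) into Eq.~(\ref{HF}), we obtain
\begin{eqnarray}
E&\ge&2^{2/3}-\frac{10\pi}{9}\lambda_d+\frac{10\pi}{3}\lambda_d\frac{\av{S_L^2}}{n^2}\nonumber\\
&&+\,c\Delta-C\Lambda\lambda_d\sqrt\Delta .
\label{final}
\end{eqnarray}
Minimizing over $\Delta$ proves Eq.~(\ref{lower}).

Equation (\ref{final}) also determines the structure of low-lying states. Under the same hypotheses, fix $\Lambda$ and let $\lambda_d$ be small. Any state with $E\le2^{2/3}-\frac{10\pi}{9}\lambda_d$ has $\Delta=O(\lambda_d^2)$. Its minority fraction and twist are then $O(\lambda_d^2)$, while $\av{|n_\gamma-n|}$ and $\av{S_L^2}$ are $O(\lambda_d)$. It is thus nearly saturated, uniform in density, slowly varying, and free of magnetic charge.

If such a state has no net magnetization, these estimates give $\av{\hat S}=O(\lambda_d)$, and hence $\sum_{G\ne0}|P_G|^2=\frac12-O(\lambda_d^2)$. By Eq.~(\ref{twist}) its shortest reciprocal lattice vector is then $O(\lambda_d)$ in units of the Fermi momentum. Antiferromagnetic order on the scale of the interparticle spacing is therefore excluded, for any layer profile and without neglect of overlaps. For $\lambda_s\ge\lambda_*$ the same is true of columnar and crystalline antiferromagnets.

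In the laboratory, the two kinds of order could be told apart by light scattering. The AFSC state has Bragg peaks in the density at $2\pi/d$ and in the spin at $\pi/d$. The helix has no density peak, and its magnetic signal lies at small wave number. The bulk energy does not single out the helix among slowly varying divergence-free textures, and in a trap we expect the boundary to select the pattern and its scale.

Several questions remain open. We have not made $\lambda_*$ and $C$ explicit, so Eq.~(\ref{lower}) does not certify the helix at the couplings $\lambda_d\gtrsim0.1$, where Eqs.~(\ref{res1}) and (\ref{res2}) nevertheless rule out the AFSC state of MHB. The exact coefficient of $\lambda_d^2$ should include the momentum-space spin texture of Ref.~\cite{FF2}, which Eq.~(\ref{helix}) omits. We have not treated the partially polarized regime, pairing, or correlations beyond Hartree-Fock theory.

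Our results also mark a limit of the analogy with meson condensation. A meson of mass $m_0$ mediates an attraction proportional to $q^2/(q^2+m_0^2)$, which vanishes at long wavelength and so favors the microscopic layers found in nuclear matter \cite{ALS}. The argument given here does not apply to that case. The photon is massless, and the magnetic gas obtains the full attraction at arbitrarily small $q$. Its counterpart of the meson condensate is a circularly polarized vector potential of long wavelength in a fluid of uniform density.

\begin{thebibliography}{99}
\bibitem{noteF}
By isotropy, $1-2a_{\rm s}$ is the average of $\hat q_z^2$. In real space this is $\int d^3u\,f^2e^{-u_z^2/2b^2}(-\partial_z^2)(1/4\pi u)$, with $f=2J_1(q_Fu_\perp)/(q_Fu_\perp)$. Put $v=u_\perp^2/4b^2$. Then $\int du_z\,e^{-u_z^2/2b^2}/u=e^vK_0(v)$, and for $u_\perp\neq0$ the operator $-\partial_z^2$ may be replaced by $\nabla_\perp^2=b^{-2}\partial_vv\partial_v$. The average becomes $2\alpha\int_0^\infty dv\,J_1^2(\sqrt{2v/\alpha})\,e^v[(2+1/v)K_0-2K_1]$, which is $2F(\alpha)$ as defined by MHB. As a check, $F\to\frac12$ for $\alpha\to\infty$. The term proportional to $1/b$ in the dipolar energy of a thin polarized layer then cancels, as the Pauli principle requires.
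\bibitem{noteD}
For $x\ge1$, use $\frac35x^{5/3}\ge x-\frac25$ and $xy\ge y$. For $x<1$, minimizing over $y$ reduces the claim to $\phi(x)=\frac35x^{5/3}-x+\frac25-\frac25(1-x)^{5/2}\ge0$. Both $\phi$ and $\phi'$ vanish at $0$ and $1$. The second derivative has at most two zeros, because $x^{1/3}(1-x)^{1/2}$ is unimodal. By Rolle's theorem $\phi$ has no zero in $(0,1)$, and it is positive near $0$.
\end{thebibliography}

\end{document}
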